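\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tw}{tw}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\begin{document}
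\title{\bf\Large Tree-Partitions with Trees of Optimal Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-4ex}

\begin{abstract}
A \defn{tree-partition} of a graph assigns its vertices to the nodes of a tree $T$, so that the ends of each edge go to equal or adjacent nodes. Distel, Kaul, Kaul and Wood [2026] proved that every graph with treewidth $k$ and maximum degree $d$ has a tree-partition of width $O(kd)$ with $\Delta(T)\leq 4d-1$. We determine how small $\Delta(T)$ can be, and at what cost in width. For all $k\geq2$ and $d\geq3$, bounded width is achievable with $\Delta(T)\leq d+1$, but not with $\Delta(T)\leq d$. For all $k,d\geq 3$ and $1\leq t\leq d$, the optimal width subject to $\Delta(T)\leq d+t$ is
\[\Theta\Big(\frac{kd^2}{t}\log\frac{2d}{t}\Big),\]
where the implied constants are absolute. In particular, width $O(kd)$ is achievable with $\Delta(T)\leq(1+\epsilon)d$ for any fixed $\epsilon>0$ and $d\geq1/\epsilon$, while the optimal width for $\Delta(T)\leq d+1$ is $\Theta(kd^2\log d)$. In our upper bounds, the number of nodes of $T$ is also optimal up to a constant factor.
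\end{abstract}

\section{Introduction}
\label{Intro}

\subsection{Tree-Partitions}

Let $G$ be a finite simple graph and let $T$ be a tree. A \defn{$T$-partition} of $G$ is a partition $(B_z:z\in V(T))$ of $V(G)$ into possibly empty sets, called \defn{bags}, such that each edge of $G$ lies within a bag or joins the bags at two adjacent nodes of $T$. Its \defn{width} is the size of a largest bag. Thus $G$ has a $T$-partition of width at most $w$ exactly when $G$ is isomorphic to a subgraph of the strong product $T\boxtimes K_w$. These \defn{tree-partitions} go back to Seese~\cite{Seese85} and Halin~\cite{Halin91}. We write $\tw(G)$ for the treewidth and $\Delta(G)$ for the maximum degree of $G$.

The basic result in the area is due to a referee of the paper of Ding and Oporowski~\cite{DO95}: graphs with treewidth at most $k$ and maximum degree at most $d$ have tree-partitions of width $O(kd)$. Wood~\cite{Wood09} proved that this order of magnitude cannot be improved. Applications to graph drawing~\cite{CDMW08} and size-Ramsey numbers~\cite{KLWY21,DKCPS} also depend on the maximum degree of $T$. This led Distel and Wood~\cite{DW22} to bound $\Delta(T)$ and $|V(T)|$ as well as the width. Distel, Kaul, Kaul and Wood~\cite{DKKW} strengthened their bounds as follows.

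\begin{thm}[{\cite[Theorem~2]{DKKW}}]
\label{Known}
For $k,d\geq1$, every $n$-vertex graph with treewidth at most $k$ and maximum degree at most $d$ has a $T$-partition of width at most $(k+1)(8d-3)$, where $\Delta(T)\leq4d-1$ and $|V(T)|\leq\ceil{\frac{n}{(k+1)d}}$.
\end{thm}

At the price of a larger width, the method of \cite[Section~3]{DW22} gives $\Delta(T)\leq(3+\epsilon)d+1$ for any fixed $\epsilon>0$. This is the smallest leading coefficient for $\Delta(T)$ that we know of in earlier work. In the other direction, both \cite{DW22} and \cite{DKKW} show that for $d\geq3$, bounded width is impossible with $\Delta(T)\leq d-1$, even if $G$ is a tree. For recent results that control other parameters of $T$, see Wood~\cite{Wood26} on pathwidth, and Chen and Liu~\cite{CL26} on radius.

\subsection{The Degree of the Underlying Tree}

This paper closes the gap between these bounds on $\Delta(T)$, and finds the trade-off between $\Delta(T)$ and the width. Let \defn{$W(k,d,D)$} be the least integer $w$ such that every graph with treewidth at most $k$ and maximum degree at most $d$ has a $T$-partition of width at most $w$ with $\Delta(T)\leq D$. If there is no such integer, then $W(k,d,D):=\infty$. Logarithms are binary, and all constants implied by $O$, $\Omega$ and $\Theta$ are absolute.

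\begin{thm}
\label{Main}
Let $k\geq2$, $d\geq3$ and $D\geq2$ be integers. Then $W(k,d,D)$ is finite if and only if $D\geq d+1$. Moreover, if $D\geq d+1$ and $\rho:=\frac{D}{D-d}$, then:
\begin{enumerate}[(a)]
\item $W(k,d,D)=\Theta(kd\,\rho\log 2\rho)$ for $k\geq3$, and
\item $\Omega(d\rho)\leq W(2,d,D)\leq O(d\rho\log2\rho)$.
\end{enumerate}
\end{thm}

A tree of maximum degree $d$ has a width-1 tree-partition indexed by itself. Theorem~\ref{Main} says that once the treewidth reaches 2, exactly one extra unit of degree is needed. It also says that the width $O(kd)$ in Theorem~\ref{Known} can be retained if and only if $D\geq(1+\Omega(1))d$. The upper bound has the following explicit form.

\begin{thm}
\label{Upper}
For any integers $k\geq1$, $d\geq2$ and $1\leq t\leq d$, let
\[w:=\frac{6(k+1)d^2}{t}\ceil*{\log\frac{4d}{t}}.\]
Every $n$-vertex graph with treewidth at most $k$ and maximum degree at most $d$ has a $T$-partition of width at most $w$, where $\Delta(T)\leq d+t$ and $|V(T)|\leq\ceil{3n/w}$.
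\end{thm}

Any tree-partition of width at most $w$ has at least $n/w$ bags, so the bound on $|V(T)|$ is tight up to a factor of 3. As a by-product, the same lemmas reduce all three bounds in Theorem~\ref{Known} at once.

\begin{thm}
\label{AllThree}
For any integers $k\geq1$ and $d\geq2$, every $n$-vertex graph with treewidth at most $k$ and maximum degree at most $d$ has a $T$-partition of width at most $\frac12(k+1)(9d-5)$, where $\Delta(T)\leq3d-3$ and $|V(T)|\leq\ceil{\frac{2n}{3(k+1)d}}$.
\end{thm}

The table compares these results for $k,d\geq3$ and $\frac1d\leq\epsilon\leq1$. The last three rows describe the optimal width.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccl}
\hline
$\Delta(T)\leq$ & width & Reference\\
\hline
$6d$ & $18(k+1)d$ & Distel and Wood~\cite{DW22}\\
$4d-1$ & $(k+1)(8d-3)$ & Distel, Kaul, Kaul and Wood~\cite{DKKW}\\
$(3+\epsilon)d+1$ & $O(kd/\epsilon)$ & Distel and Wood~\cite{DW22}\\
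$3d-3$ & $\frac12(k+1)(9d-5)$ & Theorem~\ref{AllThree}\\
\hline
$(1+\epsilon)d$ & $\Theta(\frac{kd}{\epsilon}\log\frac2\epsilon)$ & Theorem~\ref{Main}\\
$d+1$ & $\Theta(kd^2\log d)$ & Theorem~\ref{Main}\\
$d$ & unbounded & Theorem~\ref{Main}\\
\hline
\end{tabular}
\end{center}

Here is an informal account of the formula. Suppose that $D=(1+\epsilon)d$ and a bag must contain $m$ given vertices. Their roughly $dm$ neighbours have to be shared among $(1+\epsilon)d$ children, which leaves about $\epsilon m$ spare places in each child. So the shares must be equal up to a factor $1+O(\epsilon)$. To cut off a share this accurately takes about $\log\frac1\epsilon$ separators of size $k$, and each separator has up to $kd$ neighbours of its own. These must fit in the spare places, so $\epsilon m\approx kd\log\frac1\epsilon$. Section~\ref{UpperProofs} makes this into a proof of the upper bounds. Most of the work is in Section~\ref{LowerProofs}, which shows that no tree-partition avoids these costs.

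\section{Upper Bound Proofs}
\label{UpperProofs}

This section proves Theorems~\ref{Upper} and~\ref{AllThree}. Fix $k\geq1$ and $d\geq2$. Throughout the section, every graph has treewidth at most $k$ and maximum degree at most $d$. For $S\subseteq V(G)$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbour in $S$.

For integers $m\geq2$ and $b\geq1$ and a real number $s\geq0$, call $(m,b,s)$ \defn{admissible} if the following holds. For every graph $H$ and every $Z\subseteq V(H)$ with $|Z|\leq(d-1)m$, there is a set $Y\subseteq V(H)$ with $|Y|\leq s$, and a partition of $V(H)\setminus Y$ into at most $b$ parts, such that no edge joins distinct parts and each part contains at most $m$ vertices of $Z\cup N_H(Y)$.

The first lemma uses the recursion of \cite{DO95,Bodlaender99,DKKW}, including the merging of small pieces from \cite{DKKW}. To reach $\Delta(T)\leq d+1$, it is essential that each prescribed vertex is charged only $d-1$ neighbours.

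\begin{lem}
\label{Recursion}
If $(m,b,s)$ is admissible, then every graph $G$ with $n\geq1$ vertices has a $T$-partition of width at most $m+s$, where $\Delta(T)\leq b+1$ and $|V(T)|\leq\max\{1,2n/m\}$.
\end{lem}

\begin{proof}
We prove a stronger statement by induction on $n$. Given any set $S$ of at most $m$ vertices, each of degree at most $d-1$, we also require that $T$ is rooted, the root bag contains $S$, and every node has at most $b$ children. The lemma is the case $S=\emptyset$. If $n\leq m$ then one bag suffices, so assume that $n>m$.

Enlarge $S$ one vertex at a time until $|S|=m$, choosing a vertex of $N_G(S)$ whenever this set is non-empty. Initially $|N_G(S)|\leq(d-1)|S|$. Adding a vertex of $N_G(S)$ increases $|N_G(S)|$ by at most $d-2$, and after any other step $|N_G(S)|\leq d$. So at the end,
\[|N_G(S)|\leq\max\{(d-1)m,\;d+(d-2)(m-1)\}=(d-1)m.\]
Apply admissibility to $H:=G-S$ and $Z:=N_G(S)$. We obtain $Y$ and parts $V_1,\dots,V_a$ with $a\leq b$, such that each set $S_i:=V_i\cap N_G(S\cup Y)$ has size at most $m$. Discard empty parts. While two parts each have at most $m/2$ vertices, merge them. This preserves the stated properties.

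Every vertex of $S_i$ has a neighbour in $S\cup Y$, and so has degree at most $d-1$ in $G[V_i]$. Apply induction to $G[V_i]$ and $S_i$ to obtain a $T_i$-partition. Join the roots of $T_1,\dots,T_a$ to a new root with bag $S\cup Y$. The result is a $T$-partition of $G$ with the required width, root bag and numbers of children. All but at most one of the parts have more than $m/2$ vertices, so
\[|V(T)|\leq 2+\sum_{i=1}^a\frac{2|V_i|}{m}\leq2+\frac{2(n-m)}{m}=\frac{2n}{m}.\qedhere\]
\end{proof}

The next separator lemma takes the neighbours of the separator into account.

\begin{lem}
\label{Cut}
For any graph $H$, integer $r\geq1$ and set $Z\subseteq V(H)$ with $|Z|\geq r$, there is a partition of $V(H)$ into possibly empty sets $Y',A_1,A_2,C$ such that $|Y'|\leq k+1$, no edge joins two of $A_1,A_2,C$, and the set $Z':=Z\cup N_H(Y')$ satisfies
\[|A_1\cap Z'|\leq r,\qquad|A_2\cap Z'|\leq r,\qquad|(A_1\cup A_2)\cap Z'|\geq r.\]
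\end{lem}

\begin{proof}
The graph $H$ has a \defn{nice} tree-decomposition $(Y_x)_x$ of width at most $k$; see \cite[Lemma~7.4]{Cygan15}. This means that the tree is rooted, the bags at the root and leaves are empty, and each non-leaf node has either two children with the same bag as itself, or one child whose bag differs from its own in one vertex. Let $A(x)$ be the set of vertices that are not in $Y_x$ but appear in a bag below $x$. Then $N_H(A(x))\subseteq Y_x$. Let
\[\gamma(x):=|A(x)\cap(Z\cup N_H(Y_x))|.\]
Since $\gamma$ equals $|Z|$ at the root and $0$ at the leaves, there is a non-leaf node $x$ with $\gamma(x)\geq r$ and $\gamma(y)\leq r-1$ for each child $y$ of $x$. Let $Y':=Y_x$ and $C:=V(H)\setminus(Y_x\cup A(x))$.

If $x$ has two children $y_1,y_2$, then $A(x)$ is the disjoint union of $A_1:=A(y_1)$ and $A_2:=A(y_2)$, with no edge between them, and we are done. Now suppose that $x$ has one child $y$. If $Y_x=Y_y\cup\{v\}$, then $A(x)=A(y)$ and $v$ has no neighbour in this set, giving the contradiction $\gamma(x)=\gamma(y)$. So $Y_x=Y_y\setminus\{v\}$ for some $v\in Y_y$. Then $A(x)=A(y)\cup\{v\}$ and $\gamma(x)\leq\gamma(y)+1\leq r$. Take $A_1:=A(x)$ and $A_2:=\emptyset$.
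\end{proof}

We establish admissibility by the following procedure. Given $H$ and $Z$, maintain a partition of $V(H)$ into a set $Y$, some parts, and a \defn{remainder}. No edge joins distinct parts, or joins a part to the remainder. Initially the remainder is $V(H)$. Call the vertices of $Z\cup N_H(Y)$ \defn{marked}. An \defn{$r$-cut} applies Lemma~\ref{Cut} to the subgraph induced by the remainder and to its marked vertices, and moves $Y'$ into $Y$. This marks at most $(k+1)d$ further vertices, none of which lies in an existing part. Either of the sets $A_1,A_2$ can then be moved into a part.

The next lemma fills each part by repeatedly halving its unused capacity. Fernandes, Schmidt and Taraz~\cite[Lemma~4]{FST} use this idea to find cuts of nearly prescribed size.

\begin{lem}
\label{Halving}
Let $m\geq2$ and $b,c\geq1$ be integers with
\[(b-1)\big((1-2^{-c})m-c(k+1)d\big)\geq(d-2)m.\]
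Then $(m,b,(b-1)c(k+1))$ is admissible.
\end{lem}

\begin{proof}
Build parts $V_1,\dots,V_{b-1}$ in turn, spending $c$ rounds on each. In a round, let $r$ be $m$ minus the number of marked vertices in the current part. If $r=0$, do nothing. Otherwise, if the remainder has at most $r$ marked vertices, move it all into the current part and stop, as the desired partition has been found. Otherwise, make an $r$-cut, and move whichever of $A_1,A_2$ has more marked vertices into the current part. This adds between $r/2$ and $r$ marked vertices to the part.

At most $(b-1)c$ cuts are made, so $|Y|\leq(b-1)c(k+1)$. If we never stop early, then each of $V_1,\dots,V_{b-1}$ has between $(1-2^{-c})m$ and $m$ marked vertices. The number of marked vertices in the final remainder is therefore at most
\[(d-1)m+(b-1)c(k+1)d-(b-1)(1-2^{-c})m\leq m.\]
Let this remainder be $V_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Upper}]
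Let $b:=d+t-1$, $c:=\ceil{\log\frac{4d}t}$ and $m:=\ceil{4c(k+1)d^2/t}$. Since $b-1\leq2d$, we have $(b-1)2^{-c}\leq t/2$. Hence
\[(b-1)(1-2^{-c})m-(d-2)m\geq\tfrac12tm\geq2c(k+1)d^2\geq(b-1)c(k+1)d.\]
By Lemma~\ref{Halving}, $(m,b,s)$ is admissible with
\[s:=(b-1)c(k+1)\leq(2d-2)c(k+1)\leq 2c(k+1)d^2/t-1.\]
Thus $m+s\leq w$ and $m\geq2w/3$. Now apply Lemma~\ref{Recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AllThree}]
Let $m:=3(k+1)d$, and consider $H$ and $Z$ as in the definition of admissibility. While the remainder has more than $m$ marked vertices, make an $m$-cut and declare both $A_1$ and $A_2$ to be new parts. At the end, declare the remainder to be a part. Each step reduces the number of marked vertices in the remainder by at least $m-(k+1)d=\frac23m$. Say there are $a$ steps. If $a\geq1$, then $m<(d-1)m-\frac23m(a-1)$. So $2a\leq3d-5$, which also holds if $a=0$. There are $2a+1$ parts, so $(m,3d-4,\frac12(k+1)(3d-5))$ is admissible. Now apply Lemma~\ref{Recursion}.
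\end{proof}

\section{Lower Bound}
\label{LowerProofs}

This section proves the lower bounds in Theorem~\ref{Main}. As in \cite{DW22,DKKW}, we compare the size of a ball in $G$ with the size of a ball in $T$. Our graph has three ingredients. A complete $(d-1)$-ary tree $M$ forces $T$ to branch almost evenly. Copies of a second tree $F$, on the same leaves, must be cut wherever $T$ branches. Pendant trees turn the vertices in these cuts into more vertices than $T$ can accommodate.

\subsection{The Construction}

Fix integers $d\geq3$ and $p,h\geq1$. Let $g:=d-1$ and $N:=g^2$. Also fix a sequence $q_0,q_1,\dots$ of integers in $[g,2g]$.

Let $M$ be the complete $g$-ary rooted tree of height $2h$. Let $X$ be its set of leaves, so $|X|=N^h$. For each non-leaf vertex $v$ at even depth, name its grandchildren $v_0,\dots,v_{N-1}$ so that, for each child $y$ of $v$, the indices of the children of $y$ form a set $\{ig,\dots,ig+g-1\}$. Call this set the \defn{block} of $y$.

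For an integer $q\in[g,2g]$, define a rooted tree $\Phi_q$ as follows. Let $\theta:=N/q$, so that $1\leq g/2\leq\theta\leq g$. Start with a path $(s_0,\dots,s_q)$ rooted at $s_0$, called the \defn{spine}. For $1\leq i\leq q$, give $s_i$ a further child, namely the real interval $I_i:=[(i-1)\theta,i\theta)$. While some leaf is an interval containing at least two integers, split it into two half-open intervals of equal length, and let those halves that contain an integer be its children. Every $I_i$ contains an integer, so the leaves of $\Phi_q$ correspond to the integers $0,\dots,N-1$.

The tree $F$ has a node $\hat v$ for each vertex $v$ of $M$ at even depth. For $0\leq i<h$ and each $v$ at depth $2i$, add a copy of $\Phi_{q_i}$ whose root is $\hat v$ and whose leaf $j$ is $\hat v_j$, for $0\leq j<N$. We call it the \defn{gadget} of $v$, and say it has \defn{level} $i$. Then $F$ is a rooted tree with maximum degree at most 3, and its leaves are the nodes $\hat x$ with $x\in X$.

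The graph $G$ is built in three steps.
\begin{enumerate}[(1)]
\item Take $M$ and $p$ disjoint copies of $F$. For each $x\in X$, add the path $Q_x:=(x,x^1,\dots,x^p)$, where $x^\alpha$ is the vertex $\hat x$ in the $\alpha$-th copy.
\item Subdivide each edge of each copy of $F$ once. Call the resulting trees $F_1,\dots,F_p$, and call their vertices \defn{anchors}. At this point each anchor has degree at most 3.
\item Give each anchor new neighbours until it has degree $d$. Make each new neighbour the root of a new complete $g$-ary tree of height $h$.
\end{enumerate}
Note that $\Delta(G)\leq d$.

\begin{lem}
\label{Treewidth}
$\tw(G)\leq p+2$. If $q_i=g$ for all $i$, then $\tw(G)\leq p+1$.
\end{lem}

\begin{proof}
We first give a tree-decomposition of $M$ indexed by $F$. Put each vertex $v$ of even depth in the bag at $\hat v$, and in all bags on the spine of its gadget (if it has one). For a child $y$ of $v$, consider the smallest subtree of the gadget of $v$ that contains the leaves in the block of $y$, and each $s_i$ for which $I_i$ meets this block. Put $y$ in the bags of this subtree. Then $y$ shares a bag with $v$ and with each of its own children, so this is a tree-decomposition.

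Each $I_i$ contains at most $g$ integers, and so meets at most two blocks. The intervals $I_i$ that meet a given block are consecutive, and at most one block meets both $I_i$ and $I_{i+1}$. So in the gadget of $v$, the bag at $s_i$ with $i\geq1$ consists of $v$ and at most two children of $v$, and consecutive spine bags share $v$ and at most one child. The bag at a node $\hat u$ consists of $u$ and its parent (if any). Every other bag of the gadget consists of at most two children of $v$. Hence bags have size at most 3, and adjacent bags share at most 2 vertices. If $q_i=g$ for all $i$, then each interval $I_i$ meets just one block and each block meets just one such interval, so these bounds become 2 and 1.

Now add the copies $f^1,\dots,f^p$ of each node $f$ of $F$ to the bag at $f$. The path $Q_x$ is then contained in the bag at $\hat x$. Subdivide each edge $ef$ of the indexing tree with $p$ nodes. Let the $\alpha$-th of these, counting from $e$, have the bag consisting of $f^1,\dots,f^\alpha,e^\alpha,\dots,e^p$ and the vertices of $M$ common to the bags at $e$ and $f$. This is a tree-decomposition of the graph in step (1), of width at most $p+2$ or $p+1$ respectively. Both bounds are at least 2, so steps (2) and (3) preserve them.
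\end{proof}

Consider a vertex in a tree that was attached to an anchor $a\in V(F_\alpha)$ in step (3). Say this vertex \defn{belongs} to $a$ and to each neighbour of $a$ in $F_\alpha$.

\begin{obs}
\label{Belong}
Each vertex belongs to at most four anchors. For each anchor $a$ and each integer $r$ with $2\leq r\leq h+1$, at least $g^r/4$ vertices within distance $r$ of $a$ belong to $a$.
\end{obs}

\begin{proof}
The first claim holds since $\Delta(F_\alpha)\leq3$. If $d\geq4$, then the trees attached to $a$ have at least $(d-3)g^{r-1}\geq g^r/3$ vertices at distance $r$ from $a$. If $d=3$, then $a$ or one of its neighbours in $F_\alpha$ is a subdivision vertex, and the tree attached there provides $2^{r-2}=g^r/4$ suitable vertices.
\end{proof}

\subsection{Trees of Arbitrary Degree}
\label{Arbitrary}

From now on, $(B_z:z\in V(T))$ is a $T$-partition of $G$ of width at most $w$. Root $T$ at the node whose bag contains the root of $M$. Let $U_z$ be the union of the bags at $z$ and its descendants. An edge of $G$ with exactly one end in $U_z$ joins $B_z$ to the bag at the parent of $z$.

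For $x\in X$, the nodes whose bags meet $Q_x$ form a subtree of $T$. Let $\tau(x)$ be its node closest to the root. Then $\tau(x)$ has depth at most $2h$. The paths $Q_x$ are disjoint, so each node equals $\tau(x)$ for at most $w$ leaves $x$. For $z\in V(T)$ and $1\leq\alpha\leq p$, define
\begin{align*}
\mu(z)&:=|\{x\in X:V(Q_x)\subseteq U_z\}|,\\
\ell_\alpha(z)&:=|\{x\in X:x^\alpha\in U_z\}|,\\
e_\alpha(z)&:=\text{the number of edges of $F_\alpha$ with exactly one end in $U_z$},
\end{align*}
and let $e(z):=\sum_\alpha e_\alpha(z)$. Note that $\mu(z)$ counts the leaves $x$ for which $\tau(x)$ is $z$ or a descendant of $z$. A path $Q_x$ that meets both $U_z$ and its complement meets $B_z$, so
\begin{equation}
\label{LeafCount}
\mu(z)\leq\ell_\alpha(z)\leq\mu(z)+w.
\end{equation}
Since $F_\alpha$ is connected and $\Delta(F_\alpha)\leq3$, for all nodes $y$ and $z$,
\begin{gather}
\label{Connected}
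0<\ell_\alpha(z)<|X|\quad\Longrightarrow\quad e_\alpha(z)\geq1,\\
\label{Anchors}
B_y\text{ contains at least }\tfrac13\sum_{z'\text{ child of }y}e(z')\text{ anchors.}
\end{gather}

The first lower bound has the same order as that of Wood~\cite{Wood09}. We include it because it is needed for all $k$ and $d$.

\begin{prop}
\label{AnyDegree}
For any integers $k\geq2$, $d\geq3$ and $D\geq2$, we have $W(k,d,D)\geq\frac13(k-1)(d-1)$.
\end{prop}

\begin{proof}
Take $p:=k-1$ and $q_i:=g$ for all $i$, so that $\tw(G)\leq k$. Suppose that $w<pg/3$. The nodes $z$ with $\mu(z)>0$ form a subtree $T'$ of height at most $2h$, and $|X|\leq w|V(T')|$. If a node has at least two children in $T'$, then each such child $z$ has $e(z)\geq p$ by \eqref{Connected}. By \eqref{Anchors}, there are then at most $3w/p<g$ such children. So every node has at most $g-1$ children in $T'$, and $g^{2h}\leq w(2h+1)(g-1)^{2h}$. This is false for large $h$.
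\end{proof}

\subsection{Trees of Small Degree}
\label{Small}

Now suppose that $\Delta(T)\leq b+1$, and let $J\geq1$ be an integer, where
\begin{equation}
\label{Slack}
b\geq g\qquad\text{and}\qquad(b/g)^J\leq\tfrac54.
\end{equation}
We take $h$ to be a multiple of $J$ that is sufficiently large in terms of $g,b,J,w$.

By adding nodes with empty bags, extend $T$ to an infinite tree in which the root has $b+1$ children and every other node has $b$ children. For each $x\in X$, send one unit of flow from the root down to $\tau(x)$. From $\tau(x)$ onwards, this flow divides equally among the children at each node. Let $\nu(z)$ be the total flow through $z$. Then $\nu(z)$ is the sum of the values of $\nu$ at the children of $z$. The leaves $x$ for which $\tau(x)$ is a proper ancestor of $z$ contribute at most $w(b^{-1}+b^{-2}+\cdots)\leq w$ to $\nu(z)$. So $\mu(z)\leq\nu(z)\leq\mu(z)+w$, and \eqref{LeafCount} gives
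\begin{equation}
\label{Flow}
|\nu(z)-\ell_\alpha(z)|\leq w.
\end{equation}

The next lemma finds a part of $T$ in which the flow is spread nearly evenly for $J$ generations. It shows that the cuts made in all of these generations contribute to the width.

\begin{lem}
\label{RandomPath}
There is a non-root node $z_0$ with the following properties. For $1\leq i\leq J$, let $z_i$ be a uniformly random child of $z_{i-1}$. For $0\leq i\leq J$, let $f_i:=b^i\nu(z_i)/\nu(z_0)$. Then:
\begin{enumerate}[(a)]
\item $\nu(z_0)\geq\frac12(\frac85)^h$,
\item $f_0,\dots,f_J$ is a martingale with values in $[0,2]$, where $f_0=1$ and $\PP(f_i\geq\frac12)\geq\frac13$ for each $i$, and
\item $w\geq\frac{g}{225}\sum_{i=1}^J\EE\,e(z_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq1$, let $a_j:=b^j\max\{\nu(z):z\text{ has depth }j\}$. A non-root node passes at least a $1/b$ fraction of its flow to some child, so $a_1\leq a_2\leq\cdots$. We have $a_1\geq\frac{b}{b+1}|X|\geq g^{2h}/2$. A node $z$ at depth $2h$ has $\mu(z)\leq w$, so $a_{2h}\leq2wb^{2h}$. Since $h$ is large,
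\[\frac{a_{h+1}}{a_1}\leq4w\Big(\frac bg\Big)^{2h}\leq4w\Big(\frac{25}{16}\Big)^{h/J}\leq2^{h/J}.\]
Hence $a_{j+J}\leq2a_j$ for some $j\in\{1,J+1,\dots,h-J+1\}$. Let $z_0$ be a node at depth $j$ with $b^j\nu(z_0)=a_j$.

Then $\nu(z_0)\geq\frac12(g^2/b)^h$, and $g^2/b\geq\frac45g\geq\frac85$ by \eqref{Slack}. This proves (a).

Conservation of flow makes $(f_i)$ a martingale, and $0\leq f_i\leq a_{j+i}/a_j\leq2$. If $\pi:=\PP(f_i\geq\frac12)$, then $1=\EE f_i\leq2\pi+\frac12(1-\pi)$, so $\pi\geq\frac13$. This proves (b).

For (c), let $1\leq i\leq J$. The node $z_i$ is uniformly distributed over the $b^i$ descendants of $z_0$ at distance $i$. By \eqref{Anchors}, the bags at the descendants of $z_0$ at distance $i-1$ contain at least $\frac13b^i\,\EE\,e(z_i)$ anchors in total. Apply Observation~\ref{Belong} to each such anchor with $r:=J-i+2$. It gives at least $g^{J-i+2}/4$ vertices that belong to the anchor, all in bags within distance $(i-1)+r=J+1$ of $z_0$. The number of nodes within distance $J+1$ of $z_0$ is
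\[1+\tfrac{b+1}{b-1}(b^{J+1}-1)\leq3b^{J+1}.\]
Different values of $i$ give different anchors, and each vertex belongs to at most four anchors. Therefore
\[12wb^{J+1}\geq\sum_{i=1}^J\frac{b^i\,\EE\,e(z_i)}{3}\cdot\frac{g^{J-i+2}}{4}\geq\frac{g^{J+2}}{12}\sum_{i=1}^J\EE\,e(z_i).\]
Since $(b/g)^{J+1}\leq\frac{25}{16}$, property (c) follows.
\end{proof}

\begin{prop}
\label{NoLog}
For any integers $k\geq2$ and $d\geq3$, and any integers $b$ and $J\geq1$ satisfying \eqref{Slack},
\[W(k,d,b+1)\geq\tfrac1{675}(k-1)(d-1)(J-1).\]
\end{prop}

\begin{proof}
We may assume that $w:=W(k,d,b+1)$ is finite. Take $p:=k-1$ and $q_i:=g$ for all $i$, so that $\tw(G)\leq k$. Then $G$ has a $T$-partition as above, and Lemma~\ref{RandomPath} applies. Suppose that $i\geq2$ and $f_i\geq\frac12$. Since $h$ is large,
\[w<\frac{\nu(z_0)}{2b^J}\leq\nu(z_i)\leq\frac{2|X|}{b^2}\leq\frac{|X|}2<|X|-w.\]
By \eqref{Connected} and \eqref{Flow}, $e(z_i)\geq p$. So $\EE\,e(z_i)\geq p/3$ for $2\leq i\leq J$, and the result follows from Lemma~\ref{RandomPath}(c).
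\end{proof}

\subsection{The Logarithmic Factor}

So far we have used only that each $F_\alpha$ is connected. We now choose the sequence $(q_i)$ so that $F$ is expensive to cut. A set with few boundary edges in a complete tree has a size with few non-zero signed digits. This is the familiar reason that trees can have logarithmic bisection width (see \cite{FST} for background). The difficulty here is that a tree-partition is free to choose the sizes it cuts off. However, the martingale in Lemma~\ref{RandomPath} lets it change its choice only slowly. We vary $q_i$ faster than this, so that any one choice is expensive at half of the levels.

Fix an integer $c\geq3$. Let $R:=2^{10c}$ and $P:=R^2$, and assume that $g\geq P$. Define
\[q_i:=g+\floor*{\frac{g\,(i\bmod P)}{P}}.\]
Let $u_i:=N^{h-i-1}$, which is the number of leaves of $F$ below each leaf of a level-$i$ gadget. For $U\subseteq V(F)$, let $L(U)$ be the number of leaves of $F$ in $U$. Say a real number $\xi$ is \defn{cheap at level $i$} if there is a set $U\subseteq V(F)$ such that at most $c$ edges of $F$ have exactly one end in $U$, and
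\[|L(U)-\xi u_i|\leq\xi u_i/R^2.\]

\begin{lem}
\label{Cheap}
Each $\xi\in[R,gR]$ is cheap at no more than half of any $P$ consecutive levels in $\{0,\dots,h-1\}$.
\end{lem}

\begin{proof}
Let $s\geq0$ be the least integer with $2^s\xi\geq g$, and let $\zeta:=2^s\xi/g$. Considering the cases $s=0$ and $s\geq1$ separately shows that
\[1\leq\zeta\leq R\qquad\text{and}\qquad2^s\leq2g/R.\]
Let $\Gamma$ be the set of all numbers obtained by adding to an integer at most $c$ terms of the form $\pm2^{-j}$, where $1\leq j\leq10c$. Such a sum is specified by a multiset of size $c$ on $20c+1$ symbols. So each half-open interval of length 1 contains at most $K:=\binom{21c}{c}\leq(21e)^c\leq2^{6c}$ points of $\Gamma$.

Suppose that $U$ shows $\xi$ to be cheap at level $i$, and let $r:=i\bmod P$. We claim that
\begin{equation}
\label{Near}
\zeta(1+r/P)\text{ is within }\eta:=8c/R\text{ of }\Gamma.
\end{equation}
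Let $\theta:=N/q_i$ and $\lambda:=\theta/2^s\geq R/4$. For a node $v$ of $F$, let $L_v$ be the number of leaves in the subtree rooted at $v$. Following the indicator function of $U$ along each root-to-leaf path shows that $L(U)$ is the sum of at most $c$ terms $\pm L_v$, one for each edge with exactly one end in $U$, plus $|X|$ if the root is in $U$. There are three kinds of node $v$.
\begin{itemize}
\item If $v$ is in a gadget of level less than $i$, then $L_v$ is a multiple of $Nu_i=q_i2^s\lambda u_i$. The same is true of $|X|$.
\item If $v$ is in a gadget of level $i$, then $L_v/u_i$ is the number of integers in a half-open interval. The length of this interval is a multiple of $\theta$ if $v$ is on the spine, and is $\theta$ divided by a power of 2 otherwise. The number of integers differs from the length by at most 1.
\item If $v$ is in a gadget of level greater than $i$, then $L_v\leq u_i$.
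\end{itemize}
In each case, $L_v/(\lambda u_i)$ is within $1/\lambda\leq4/R$ of an integer or of $2^{-j}$ for some $j\geq1$. If $j>10c$ then $2^{-j}<1/R$. Hence $L(U)/(\lambda u_i)$ is within $5c/R$ of $\Gamma$. Next, $\xi/\lambda=\zeta q_i/g\leq2R$, so $L(U)/(\lambda u_i)$ is within $2/R$ of $\zeta q_i/g$. Finally, $\zeta q_i/g$ is within $\zeta/g\leq1/R$ of $\zeta(1+r/P)$. This proves \eqref{Near}.

Over $P$ consecutive levels, $r$ takes each value in $\{0,\dots,P-1\}$ once. The numbers $\zeta(1+r/P)$ lie in $[\zeta,2\zeta)$ and are spaced $\zeta/P$ apart. Since $\eta\leq1$, at most $(\zeta+3)K\leq4\zeta K$ points of $\Gamma$ are within $\eta$ of this interval. Each of them is within $\eta$ of at most $2\eta P/\zeta+1$ of our numbers. So the number of levels at which $\xi$ is cheap is at most
\[8K\eta P+4\zeta K\leq\frac{(64c+4)K}{R}\,P\leq\frac{64c+4}{2^{4c}}\,P\leq\frac P2.\qedhere\]
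\end{proof}

\begin{prop}
\label{WithLog}
For any integers $k,d,c\geq3$, and any integers $b$ and $J$ satisfying \eqref{Slack} with $2^{70c}\leq J\leq d-1$,
\[W(k,d,b+1)\geq\tfrac1{3600}(k-2)(d-1)Jc.\]
\end{prop}

\begin{proof}
We may assume that $w:=W(k,d,b+1)$ is finite. Note that $g\geq J\geq R^7$. Take $p:=k-2$ and $(q_i)$ as above, so that $\tw(G)\leq k$. Apply Lemma~\ref{RandomPath} to a $T$-partition of $G$ of width at most $w$ with $\Delta(T)\leq b+1$.

Let $\delta:=1/(4R^2)$. Divide an initial segment of $\{1,\dots,J\}$ into $\floor{J/(2P)}$ \defn{windows}, each consisting of $2P$ consecutive integers. Call a window with first element $j_0$ \defn{steady} if $f_{j_0}\geq\frac12$ and $|f_j-f_{j_0}|\leq\delta$ for each $j$ in the window.

We first show that many windows are steady. For a window with first and last elements $j_0$ and $j_1$, Kolmogorov's maximal inequality for martingales says that
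\[\PP\Big(\max_{j_0\leq j\leq j_1}|f_j-f_{j_0}|>\delta\Big)\leq\delta^{-2}\,\EE(f_{j_1}-f_{j_0})^2.\]
Martingale increments are orthogonal, so the sum of $\EE(f_{j_1}-f_{j_0})^2$ over all windows is at most $\EE f_J^2-1\leq2\,\EE f_J-1=1$. By Lemma~\ref{RandomPath}(b) and since $J/P\geq R^5$, the expected number of steady windows is at least
\begin{equation}
\label{Steady}
\frac13\floor*{\frac J{2P}}-16R^4\geq\frac J{8P}.
\end{equation}

Now fix an outcome of the random path and a steady window with first element $j_0$. For $j$ in this window, let $A_j:=\nu(z_{j_0})g^{j_0-j}$. Then
\[\frac{\nu(z_j)}{A_j}=\frac{f_j}{f_{j_0}}\Big(\frac gb\Big)^{j-j_0}.\]
The first factor lies in $[1-2\delta,1+2\delta]$. By \eqref{Slack}, the second factor is at most 1 and at least $(\frac45)^{2P/J}\geq1-P/J\geq1-\delta$. Also $A_j\geq\nu(z_0)/(2b^Jg^J)\geq w/\delta$, by Lemma~\ref{RandomPath}(a) and since $h$ is large. So \eqref{Flow} implies that for each $\alpha$,
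\begin{equation}
\label{Accurate}
|\ell_\alpha(z_j)-A_j|\leq4\delta A_j=A_j/R^2.
\end{equation}

Let $n$ be the integer for which $\xi:=\nu(z_{j_0})/g^n$ lies in $[R,gR)$. Then $n\leq2h-1$ since $\nu(z_{j_0})\leq g^{2h}$. Also $n\geq2P$, since $\nu(z_{j_0})\geq\nu(z_0)/(2b^J)$ and $h$ is large. Write $n=2(h-i-1)+\sigma$ with $\sigma\in\{0,1\}$, so that $0\leq i\leq h-P-1$. For $0\leq r<P$, the index $j:=j_0+\sigma+2r$ lies in the window, and $A_j=\xi u_{i+r}$.

By Lemma~\ref{Cheap}, there are at least $P/2$ values of $r$ such that $\xi$ is not cheap at level $i+r$. Consider such an $r$, the corresponding $j$, and any $\alpha$. Let $U$ be the set of nodes of $F$ whose copies in $F_\alpha$ lie in $U_{z_j}$. Then $L(U)=\ell_\alpha(z_j)$, so by \eqref{Accurate}, more than $c$ edges of $F$ have exactly one end in $U$. Each of them gives a distinct edge counted by $e_\alpha(z_j)$. Hence $e(z_j)\geq pc$.

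Thus the sum of $e(z_j)$ over any steady window is at least $pcP/2$. By \eqref{Steady}, $\sum_{j=1}^J\EE\,e(z_j)\geq pcJ/16$. The result follows from Lemma~\ref{RandomPath}(c).
\end{proof}

It remains to combine the bounds.

\begin{proof}[Proof of Theorem~\ref{Main}]
If $b=g$, then \eqref{Slack} holds for every $J$. So $W(k,d,d)=\infty$ by Proposition~\ref{NoLog}, and therefore $W(k,d,D)=\infty$ for all $D\leq d$.

Now let $D=d+t$ with $t\geq1$, so that $\rho=1+d/t$. Theorem~\ref{Upper}, applied with $\min\{t,d\}$ in place of $t$, gives $W(k,d,D)=O(kd\rho\log2\rho)$.

For the lower bounds, let $b:=D-1=g+t$ and $J:=\floor{g/(5t)}$. Then $\rho\leq2+g/t<5J+7$. If $J<2^{210}$, then $\rho$ is bounded by an absolute constant and Proposition~\ref{AnyDegree} suffices. So assume that $J\geq2^{210}$. We have $J\leq g$ and $(b/g)^J\leq e^{1/5}<\frac54$, so \eqref{Slack} holds. Proposition~\ref{NoLog} gives $W(2,d,D)=\Omega(d\rho)$. For $k\geq3$, Proposition~\ref{WithLog} with $c:=\floor{\frac1{70}\log J}$ gives $W(k,d,D)=\Omega(kd\rho\log2\rho)$.
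\end{proof}

One case is not fully settled. For treewidth 2, Theorem~\ref{Main} gives the exact degree threshold, but leaves a factor of $\log2\rho$ between the bounds on the width. Our proof of the logarithmic factor needs the intervals of $\Phi_q$ to straddle the blocks of $M$, and this costs the extra unit of treewidth in Lemma~\ref{Treewidth}. What is the order of $W(2,d,D)$? In particular, where does $W(2,d,d+1)$ lie between $\Omega(d^2)$ and $O(d^2\log d)$?

{\small
\begin{thebibliography}{99}

\bibitem{Bodlaender99}
Hans~L. Bodlaender.
A note on domino treewidth.
\emph{Discrete Math. Theor. Comput. Sci.}, 3(4):141--150, 1999.

\bibitem{CDMW08}
Paz Carmi, Vida Dujmovi\'c, Pat Morin, and David~R. Wood.
Distinct distances in graph drawings.
\emph{Electron. J. Combin.}, 15:R107, 2008.

\bibitem{CL26}
Rong Chen and Huayue Liu.
Tree-partitions of graphs with bounded tree-depth.
arXiv:2608.12723, 2026.

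\bibitem{Cygan15}
Marek Cygan, Fedor~V. Fomin, {\L}ukasz Kowalik, Daniel Lokshtanov, D\'aniel Marx, Marcin Pilipczuk, Micha{\l} Pilipczuk, and Saket Saurabh.
\emph{Parameterized Algorithms}.
Springer, 2015.

\bibitem{DO95}
Guoli Ding and Bogdan Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20(4):481--499, 1995.

\bibitem{DKKW}
Marc Distel, Neel Kaul, Raj Kaul, and David~R. Wood.
Tree-partitions and small-spread tree-decompositions.
arXiv:2604.05690, 2026.

\bibitem{DW22}
Marc Distel and David~R. Wood.
Tree-partitions with small bounded degree trees.
arXiv:2210.12577, 2022.

\bibitem{DKCPS}
Nemanja Dragani\'c, Marc Kaufmann, David Munh\'a Correia, Kalina Petrova, and Raphael Steiner.
Size-Ramsey numbers of structurally sparse graphs.
arXiv:2307.12028, 2023.

\bibitem{FST}
Cristina~G. Fernandes, Tina~Janne Schmidt, and Anusch Taraz.
On minimum bisection and related cut problems in trees and tree-like graphs.
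arXiv:1708.06411, 2017.

\bibitem{Halin91}
Rudolf Halin.
Tree-partitions of infinite graphs.
\emph{Discrete Math.}, 97:203--217, 1991.

\bibitem{KLWY21}
Nina Kam\v{c}ev, Anita Liebenau, David~R. Wood, and Liana Yepremyan.
The size Ramsey number of graphs with bounded treewidth.
\emph{SIAM J. Discrete Math.}, 35(1):281--293, 2021.

\bibitem{Seese85}
Detlef Seese.
Tree-partite graphs and the complexity of algorithms.
In \emph{Fundamentals of Computation Theory}, vol.~199 of \emph{Lecture Notes in Comput. Sci.}, pp.~412--421. Springer, 1985.

\bibitem{Wood09}
David~R. Wood.
On tree-partition-width.
\emph{European J. Combin.}, 30(5):1245--1253, 2009.

\bibitem{Wood26}
David~R. Wood.
Tree-partitions of graphs with given pathwidth.
arXiv:2605.27780, 2026.

\end{thebibliography}}
\end{document}
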